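\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bal}{\boldsymbol{\alpha}^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Storage driven by additive functionals\\ of a diffusion}
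\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fluid queue whose input and potential output are arbitrary continuous additive functionals, with finite means, of a positively recurrent one-dimensional diffusion. Assuming only stability, we determine the stationary distribution and the joint laws of the endpoints of the on-going busy and idle periods. For the busy period we also include its maximum and the next idle period. The answers are expressed through the spectral resolution of an indefinite string, and rest on a half-range completeness theorem that needs no regularity of the weight. The case of one local time and a constant output rate is the theorem of Kozlova and Salminen.
\end{abstract}

\noindent{\it MSC:} 60K25; 60J55; 60J60; 60G10; 34B24

\medskip
\noindent{\it Keywords:} Additive functionals; Busy and idle periods; Diffusion processes; Half-range completeness; Wiener--Hopf factorization

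\section{Introduction}\label{intro}

A buffer with cumulative input $A$ and cumulative potential output $B$ has the content
$$S_t=\sup_{s\le t}\{A_t-A_s-(B_t-B_s)\},\quad t\in\RR$$
(Reich \cite{reich}). Mannersalo, Norros and Salminen \cite{mns} took $B_t=\mu t$ and let $A$ be the local time at zero of a reflected Brownian motion with drift. Kozlova and Salminen \cite{ks} allowed the local time at zero of any positively recurrent diffusion. Let $G$ be the Green function, $\psi(\alpha)=\alpha/\mu-1/G_\alpha(0,0)$, $\alpha^*$ the positive zero of $\psi$, and $\eta$ the inverse of $\psi$ on $[\alpha^*,\infty)$. Their main result, \cite[Theorem 5.1]{ks}, says that the busy period $(g_b,d_b)$ containing time zero satisfies
\begin{equation}\label{old}
\ex\big(e^{\alpha g_b-\beta d_b}\,|\,S_0>0\big)=\frac{\alpha^*}{\alpha-\beta}\Big(\frac{\alpha}{\eta(\alpha/\mu)}-\frac{\beta}{\eta(\beta/\mu)}\Big),
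\end{equation}
and gives a companion formula for the idle period. These formulas were carried over to inverse subordinators by Sirvi\"o \cite{sirvio}, and to local times of reflected L\'evy processes by Konstantopoulos, Kyprianou, Salminen and Sirvi\"o \cite{kkss}. Konstantopoulos, Kyprianou and Salminen \cite{kks} treated the local time at a point of a strong Markov process, and added the maximum over the busy period and the next idle period. In all these papers input arrives in a single state and the output rate is constant, so that a time change leads to a L\'evy process with one-sided jumps.

Here we remove both restrictions. We let
$$A_t=\int L^x_t\,\nu(dx),\qquad B_t=\int L^x_t\,\rho(dx),$$
where $L^x$ are the local times of a positively recurrent diffusion and $\nu,\rho$ are {\it arbitrary} finite measures satisfying the stability condition. This covers every pair of continuous additive functionals with finite means. The measure $\nu$ may be atomic, absolutely continuous or of Cantor type, its support may be unbounded, and $\nu-\rho$ may change sign in every interval. Our main result, Theorem \ref{main}, gives the laws of the busy and idle periods in this generality, together with the maximum and the next idle period, and also the law of the on-going period above any level.

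The part of $\eta$ is taken over by the positive half of the spectrum of the indefinite string
\begin{equation}\label{string}
-f''+\alpha f\,m=\theta f\,(\nu-\rho),
\end{equation}
where $m$ is the speed measure. The main step, Theorem \ref{half}, shows that this half of the spectrum always suffices to approximate every function in $L^2(\nu)$, and that it determines the passage laws of $A-B$. If $\nu$ has bounded support, the answers are eigenfunction series. If $\nu$ has finitely many atoms and no other mass, and $B_t=\mu t$, they are the formulas of \cite{ks} with matrices in place of $\psi$, $\eta$ and $\alpha^*$.

Passage problems for fluctuating additive functionals go back to Barlow, Rogers and Williams \cite{brw} for finite chains; see Rogers \cite{rogers} and Asmussen \cite{asmussen} for the corresponding fluid queues. The use of the eigenfunctions of (\ref{string}) is due to London, McKean, Rogers and Williams \cite{lmrw}, who considered Brownian functionals with one change of sign. The role of the indefinite inner product is emphasized by Williams \cite{williams}. Finitely many atoms lead to a Markov additive process, and the passage matrix in that case is known from \cite{dikm,im}. On the analytic side, half-range expansions are usually obtained under conditions at the turning points (Beals \cite{beals}), or by assuming that the operator is similar to a self-adjoint one in $L^2(\nu+\rho)$ (Karabash \cite{karabash}). The Riesz basis property behind this approach can fail even for one turning point; see \cite[Section 3]{cfk}. We obtain completeness instead from a pathwise identity for passage times.

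Two limits should be noted. The spectral description uses that the driving process is a diffusion, so the non-diffusion models of \cite{sirvio,kkss,kks} are not special cases of ours. Also, for general $\nu$ the answer involves a spectral resolution and a limit, and we do not claim a closed form.

Section \ref{prelim} sets up the model. Section \ref{stationary} contains the completeness theorem and the stationary distribution. Busy and idle periods are treated in Sections \ref{busy} and \ref{idle}, the joint laws in Section \ref{joint}, and examples in Section \ref{examples}.

\section{Definitions and preliminaries}\label{prelim}

Let $X$ be a regular, conservative, positively recurrent diffusion on an interval $I$, with laws $\pr_x$. Relabelling the states does not affect the problem, so we put $X$ in natural scale, with generator $\frac{d}{dm}\frac{d}{dx}$. Then $I$ is closed in $\RR$, its finite endpoints are reflecting, and $M:=m(I)<\infty$. We write $\sigma(f)$ for $\int f\,d\sigma$. The facts on diffusions used in this section can be found in \cite{itomckean,bs}.

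For $\alpha\ge0$ put
$$\cE_\alpha(f,h)=\int_I f'h'\,dx+\alpha\, m(fh),$$
the last term being absent if $\alpha=0$. Let $\cF_\alpha$ consist of the locally absolutely continuous $f:I\to\RR$ with $\cE_\alpha(f,f)<\infty$, and let $\cC$ consist of those with bounded support. Let $L^x_t$ be the jointly continuous local time with respect to $m$. For $\alpha>0$ the Green function $G_\alpha(x,z)=\ex_x\int_0^\infty e^{-\alpha t}dL^z_t$ is symmetric. The function $G_\alpha(\cdot,z)$ belongs to $\cF_\alpha$, is bounded by $G_\alpha(z,z)$, is Lipschitz with constant one, and satisfies
\begin{equation}\label{green}
\cE_\alpha(G_\alpha(\cdot,z),h)=h(z)\quad(h\in\cC),\qquad m(G_\alpha(\cdot,z))=1/\alpha .
\end{equation}

Let $Z=\{Z_t:t\in\RR\}$ be the stationary version of $X$. Thus $Z_0$ has law $m/M$ and, given $Z_0=x$, the processes $(Z_t)_{t\ge0}$ and $(Z_{-t})_{t\ge0}$ are independent with law $\pr_x$. Let $A$ and $B$ be the additive functionals of Section \ref{intro}, defined for $X$ or, in two-sided time with $A_0=B_0=0$, for $Z$. Put
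$$Y=A-B,\qquad w=\nu-\rho .$$
Only $Y$ matters for the storage, so we cancel the common part of $\nu$ and $\rho$ and take them mutually singular. Then $dA$ and $dB$ are mutually singular too. Our only assumption is
\begin{equation}\label{stable}
0<\nu(I)<\rho(I)<\infty .
\end{equation}
The first inequality excludes an empty buffer, and the second says that $\ex A_1<\ex B_1$. By the ergodic theorem $Y_t/t\to w(I)/M<0$ as $|t|\to\infty$.

The strong Markov property, used once in each direction of time, gives for non-negative path functionals $\Phi,\Psi$
\begin{equation}\label{palm}
\ex\int_0^1\Phi(Z_{t-\cdot})\,\Psi(Z_{t+\cdot})\,dA_t=\frac1M\int_I\ex_x(\Phi)\,\ex_x(\Psi)\,\nu(dx),
\end{equation}
and likewise for $B$ and $\rho$.

\begin{defi}
The {\it storage process} is the continuous stationary process $S_t=\sup_{s\le t}(Y_t-Y_s)$. For $y\ge0$, on the event $\{S_0>y\}$, let
$$g_y=\sup\{t<0:S_t\le y\},\qquad d_y=\inf\{t>0:S_t\le y\}.$$
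The {\it on-going busy period} is $(g_b,d_b):=(g_0,d_0)$. Its maximum and the length of the {\it next idle period} are
$$S^*=\max_{g_b\le t\le d_b}S_t,\qquad \ell=\inf\{t>d_b:S_t>0\}-d_b .$$
On $\{S_0=0\}$ the {\it on-going idle period} has the endpoints
$$g_i=\sup\{t<0:S_t>0\},\qquad d_i=\inf\{t>0:S_t>0\}.$$
\end{defi}

Let $H$ be the first time $X$ is in $\supp\nu$, and put
$$\kappa_\alpha(x)=\ex_x(e^{-\alpha H}),\quad\alpha\ge0.$$
This continuous function equals one on $\supp\nu$, and on the complementary intervals it is given by the usual formulas for hitting times. Since $L^x_t$ is continuous in $x$ and positive once $x$ has been hit, $H=\inf\{t:A_t>0\}$ a.s.

For $y\ge0$, $\alpha\ge0$ and bounded Borel $k$, define
$$\tau_y=\inf\{t\ge0:Y_t>y\},\qquad Q^\alpha_yk(x)=\ex_x\big(e^{-\alpha\tau_y}k(X_{\tau_y});\,\tau_y<\infty\big).$$
Define $\check\tau_y$ and $\check Q^\alpha_y$ in the same way with $-Y$ in place of $Y$. If $k$ is continuous, $Q^\alpha_yk(x)$ is right-continuous in $y$. Moreover,
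\begin{equation}\label{decay}
Q^\alpha_y1(x)\to0\quad\text{as }y\to\infty .
\end{equation}
For $\alpha>0$ this holds because $\tau_y\to\infty$, and for $\alpha=0$ because $\sup_{t\ge0}Y_t<\infty$.

\begin{lem}\label{regular}
For $dA$-almost every $t$ we have $\inf\{s>t:Y_s>Y_t\}=t$, and for $dB$-almost every $t$ we have $\inf\{s>t:Y_s<Y_t\}=t$. Consequently $Q^\alpha_0k=k$ $\nu$-a.e.\ and $\check Q^\alpha_0k=k$ $\rho$-a.e.
\end{lem}

\begin{proof}
Let $V=A+B$. Then $Y$ is a Lipschitz function of $V$, and $dV$-almost every $t$ is a point of right increase of $V$. By Lebesgue's differentiation theorem, $(Y_s-Y_t)/(V_s-V_t)\to(dY/dV)(t)$ as $s\downarrow t$, for $dV$-almost every $t$. This density equals $1$ $dA$-a.e.\ and $-1$ $dB$-a.e. The last assertion follows from (\ref{palm}).
\end{proof}

\section{Half-range completeness and the stationary distribution}\label{stationary}

Let $\cH_\alpha=\cF_\alpha$ for $\alpha>0$, and let $\cH_0$ be $\cF_0$ modulo constants. These are Hilbert spaces with norm $\|f\|_\alpha=\cE_\alpha(f,f)^{1/2}$. Put $\chi_n(x)=(1-|x|/n)^+$. Every $f\in\cF_\alpha$ satisfies $f(x)^2=o(|x|)$ at an infinite end of $I$. Hence $\int (f\chi_n')^2dx\to0$, and
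\begin{equation}\label{cutoff}
f\chi_n\to f\quad\text{in }\cH_\alpha .
\end{equation}
Let $\cD_\alpha$ be the set of $f\in\cF_\alpha$ for which there exists $T_\alpha f\in\cH_\alpha$ with
\begin{equation}\label{defT}
\cE_\alpha(T_\alpha f,h)=w(fh),\quad h\in\cC .
\end{equation}
By (\ref{cutoff}), $T_\alpha f$ is unique. If $f\in\cD_\alpha$ is bounded, (\ref{defT}) extends to all bounded $h\in\cF_\alpha$. In particular, for such $f$,
\begin{equation}\label{form}
\cE_\alpha(T_\alpha f,f)=w(f^2),\qquad\text{and}\quad w(f)=0\ \text{ if }\alpha=0 .
\end{equation}
Since $w(I)\ne0$, the space $\cD_0$ contains no non-zero constant, and we regard it as a subspace of $\cH_0$. In agreement with (\ref{form}), {\it an element of $\cH_0$ that has bounded representatives is identified with the one satisfying $w(f)=0$.}

The operator $T_\alpha$ is the one used in left-definite Sturm--Liouville theory (cf.\ Eckhardt \cite{eckhardt}). We include the proof of its self-adjointness in order to cover $\alpha=0$. Put $\cC_\alpha=\cC$ for $\alpha>0$ and $\cC_0=\{h\in\cC:w(h)=0\}$.

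\begin{prop}\label{sa}
For every $\alpha\ge0$, $T_\alpha$ is self-adjoint in $\cH_\alpha$, and $\cC_\alpha$ is a core.
\end{prop}

\begin{proof}
The space $\cC_\alpha$ is dense by (\ref{cutoff}); for $\alpha=0$ use also $\|\chi_n\|_0\to0$ and $w(\chi_n)\to w(I)\neq0$. For $h\in\cC_\alpha$ the functional $f\mapsto w(hf)$ is bounded on $\cH_\alpha$. Hence $h\in\cD_\alpha$ and $\cE_\alpha(T_\alpha h,f)=w(hf)$ for all $f\in\cF_\alpha$.

Let $T^\circ$ be the restriction of $T_\alpha$ to $\cC_\alpha$. Then $(T^\circ)^*f=F$ means that $\cE_\alpha(F,h)=w(fh)$ for all $h\in\cC_\alpha$. If $\alpha>0$, this is (\ref{defT}). If $\alpha=0$, it says that the functional $h\mapsto\cE_0(F,h)-w(fh)$ on $\cC$ equals $c\,w(h)$ for some constant $c$, which is (\ref{defT}) for $f+c$. Thus $(T^\circ)^*=T_\alpha$. Finally, for $f_1,f_2\in\cD_\alpha$,
$$\cE_\alpha(T_\alpha f_1,f_2\chi_n)=w(f_1f_2\chi_n)=\cE_\alpha(T_\alpha f_2,f_1\chi_n),$$
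so $T_\alpha$ is symmetric by (\ref{cutoff}). Therefore $T_\alpha^*=\overline{T^\circ}\subset T_\alpha\subset T_\alpha^*$.
\end{proof}

\begin{defi}
Let $\cH_\alpha^+$ be the spectral subspace of $T_\alpha$ for $(0,\infty)$, and let $\Theta_\alpha$ be the inverse of $T_\alpha$ on $\cH_\alpha^+$. Let $\cP_\alpha$ be the space of bounded functions in $\cD_\alpha\cap\cH^+_\alpha$.
\end{defi}

The equation $\Theta_\alpha f=\theta f$ is the weak form of (\ref{string}), with $f'=0$ at the finite ends of $I$ if these carry no atoms. Parts 1) and 2) of the next theorem refer to this equation alone.

\begin{thm}\label{half}
Let $\alpha\ge0$ and $y>0$.\\
{\bf 1)} $\cP_\alpha$ is dense in $L^2(\nu)$.\\
{\bf 2)} There is a unique bounded operator $U^\alpha_y:L^2(\nu)\to\cH_\alpha^+$ with $U^\alpha_yf=e^{-y\Theta_\alpha}f$ for $f\in\cP_\alpha$. Its norm is at most $(2ey)^{-1/2}$.\\
{\bf 3)} For every bounded Borel $k$ we have $Q^\alpha_yk=U^\alpha_yk$ everywhere on $I$.
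\end{thm}

For the proof, fix $\alpha$ and a bounded continuous $k$, and put
$$F_\phi=\int_0^\infty\phi(y)\,Q^\alpha_yk\,dy,\quad\phi\in C_c^\infty(0,\infty).$$

\begin{lem}\label{weak}
We have $F_\phi\in\cF_\alpha$, $F_{\phi'}\in\cD_\alpha$, $T_\alpha F_{\phi'}=F_\phi$, and
\begin{equation}\label{energy}
\|F_\phi\|_\alpha^2\le|w|(I)\,\|k\|_\infty^2\,\|\phi\|_{L^1}\|\phi'\|_{L^1}.
\end{equation}
\end{lem}

\begin{proof}
Put $\zeta(s)=e^{-\alpha s}k(X_s)$, $\zeta(\infty)=0$, $\tau_{t,y}=\inf\{s\ge t:Y_s>Y_t+y\}$, and
$$\xi_t(\phi)=\int_0^\infty\phi(y)\,\zeta(\tau_{t,y})\,dy .$$
Choose $\delta>0$ with $\supp\phi\subset[2\delta,\infty)$. Let $[t_0,t_1]$ be an interval on which $|Y-Y_{t_0}|<\delta$. For $t\in[t_0,t_1]$ and $y\ge2\delta$, the level $Y_t+y$ is not exceeded during $[t_0,t]$. Hence $\tau_{t,y}=\tau_{t_0,\,y+Y_t-Y_{t_0}}$, and
$$\xi_t(\phi)=\int_0^\infty\phi(y-Y_t+Y_{t_0})\,\zeta(\tau_{t_0,y})\,dy .$$
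The same holds for $\phi'$. The right-hand side is a smooth function of $Y_t$, and $Y$ is continuous and of finite variation. So, path by path,
$$d\xi_t(\phi)=-\xi_t(\phi')\,dY_t .$$
As $\xi_t(\phi)$ is bounded, this gives
$$\xi_0(\phi)=\int_0^\infty e^{-t}\xi_t(\phi)\,dt+\int_0^\infty e^{-t}\xi_t(\phi')\,dY_t .$$
By the strong Markov property, the optional projection of $\xi_t(\phi)$ is $e^{-\alpha t}F_\phi(X_t)$. Taking expectations, we get
$$F_\phi(x)=\int_IG_{\alpha+1}(x,z)\,\big(F_\phi(z)\,m(dz)+F_{\phi'}(z)\,w(dz)\big).$$
The measure on the right is finite. Thus $F_\phi$ is Lipschitz, and (\ref{green}) yields
\begin{equation}\label{weakeq}
\cE_\alpha(F_\phi,h)=w(F_{\phi'}h),\quad h\in\cC .
\end{equation}
Take $h=F_\phi\chi_n$. Since $F_\phi$ and its derivative are bounded and $\int|\chi_n'|\,dx\le2$, the integrals $\int\chi_n\,(dF_\phi/dx)^2dx$ stay bounded. Hence $F_\phi\in\cF_\alpha$, and likewise $F_{\phi'}\in\cF_\alpha$. Now (\ref{weakeq}) says that $T_\alpha F_{\phi'}=F_\phi$. By (\ref{cutoff}), $\|F_\phi\|_\alpha^2=w(F_{\phi'}F_\phi)$, which implies (\ref{energy}).
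\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $v(y)=F_{\phi(\cdot-y)}$ for $y\ge0$. By (\ref{energy}), $v$ is a bounded and continuously differentiable curve in $\cH_\alpha$, with $\dot v(y)=-F_{\phi'(\cdot-y)}$. By Lemma \ref{weak}, $T_\alpha\dot v=-v$. In particular, $v(y)$ is orthogonal to the kernel of $T_\alpha$.

Let $\Pi$ be the spectral projection of $T_\alpha$ for a compact interval not containing zero. On the range of $\Pi$ the operator $T_\alpha$ is bounded and invertible, so $\Pi v(y)=\exp(-yT_\alpha^{-1})\Pi v(0)$. If the interval is negative, this is bounded only when $\Pi v(0)=0$. It follows that
\begin{equation}\label{evolve}
F_\phi\in\cH_\alpha^+,\qquad F_{\phi(\cdot-y)}=e^{-y\Theta_\alpha}F_\phi .
\end{equation}
If $\int\phi=0$, then $\phi$ is the derivative of a function in $C_c^\infty(0,\infty)$, and therefore $F_\phi\in\cP_\alpha$.

Let $\pi_j\in C_c^\infty(0,1/j)$ be probability densities and put $\phi_j=\pi_j-\pi_j(\cdot-j)$. By right-continuity and (\ref{decay}),
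\begin{equation}\label{approx}
F_{\phi_j(\cdot-y)}\to Q^\alpha_yk\quad\text{boundedly and pointwise, for each }y\ge0 .
\end{equation}
Taking $y=0$ and using Lemma \ref{regular}, we see that the functions $F_{\phi_j}\in\cP_\alpha$ converge to $k$ in $L^2(\nu)$. Since $k$ was any bounded continuous function, 1) follows.

For $t>0$ we have $e^{-2y/t}\le t/(2ey)$. So for $f\in\cP_\alpha$ the spectral theorem and (\ref{form}) give
$$\|e^{-y\Theta_\alpha}f\|_\alpha^2\le\frac{\cE_\alpha(T_\alpha f,f)}{2ey}=\frac{w(f^2)}{2ey}\le\frac{\nu(f^2)}{2ey}.$$
Together with 1), this proves 2).

By (\ref{evolve}) and 2), $F_{\phi_j(\cdot-y)}\to U^\alpha_yk$ in $\cH_\alpha$. Convergence in $\cH_\alpha$ implies pointwise convergence, of the increments if $\alpha=0$. So (\ref{approx}) shows that $Q^\alpha_yk$ represents $U^\alpha_yk$. If $\alpha=0$, then $w(Q^0_yk)=\lim_jw(F_{\phi_j(\cdot-y)})=0$ by (\ref{form}), so it is the agreed representative. These two properties are preserved under bounded pointwise limits in $k$, and the monotone class theorem gives 3).
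\end{proof}

\begin{rema}\label{neg}
{\bf 1)} For $\alpha>0$ the inequality $\nu(I)<\rho(I)$ was not used, so we may interchange $\nu$ and $\rho$. The negative spectrum of $T_\alpha$ then defines operators $\check U^\alpha_y$ on $L^2(\rho)$, and $\check Q^\alpha_yk=\check U^\alpha_yk$. For bounded continuous $k$ we put $\check U^\alpha_0k=\lim_{y\downarrow0}\check U^\alpha_yk=\check Q^\alpha_0k$.\\
{\bf 2)} Part 2) is an error bound. Any $p\in\cP_\alpha$ gives the approximation $e^{-y\Theta_\alpha}p$ to $Q^\alpha_yk$, with error at most $(2ey)^{-1/2}\|k-p\|_{L^2(\nu)}$ in $\cH_\alpha$.
\end{rema}

From now on let
\begin{equation}\label{defu}
u_y=U^0_y1\quad(y>0),\qquad u_0=\lim_{y\downarrow0}u_y ,
\end{equation}
where $1$ is regarded as an element of $L^2(\nu)$.

\begin{cor}\label{statlaw}
For $y\ge0$ we have $\pr(S_0>y\,|\,Z_0=x)=u_y(x)$. In particular, $\pr(S_0>y)=m(u_y)/M$.
\end{cor}

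\begin{proof}
We have $S_0=\sup_{t\ge0}(-Y_{-t})$, and $(-Y_{-t})_{t\ge0}$ is the functional $Y$ of the diffusion $(Z_{-t})_{t\ge0}$. So the conditional probability is $Q^0_y1(x)$.
\end{proof}

When input arrives only in a bounded set, $U^\alpha_y$ is an eigenfunction series.

\begin{prop}\label{discrete}
Suppose that $\supp\nu$ is bounded, and let $\alpha\ge0$.\\
{\bf 1)} $\cH^+_\alpha$ has an orthogonal basis of bounded eigenfunctions $f^\alpha_n$ of $\Theta_\alpha$. The eigenvalues $0<\theta^\alpha_1\le\theta^\alpha_2\le\cdots$ have no finite accumulation point. We may normalize by $w(f^\alpha_if^\alpha_j)=\delta_{ij}$. The span of the $f^\alpha_n$ is dense in $L^2(\nu)$.\\
{\bf 2)} The matrices $\Gamma_N=(\nu(f^\alpha_if^\alpha_j))_{i,j\le N}$ are invertible, and for $k\in L^2(\nu)$ the limit
\begin{equation}\label{coef}
c^\alpha(k)=\lim_{N}\ \Gamma_N^{-1}\big(\nu(kf^\alpha_j)\big)_{j\le N}
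\end{equation}
exists in $\ell^2$. (If there are finitely many eigenvalues, take $N$ to be their number.)\\
{\bf 3)} For bounded Borel $k$ and $y>0$,
\begin{equation}\label{series}
U^\alpha_yk=\sum_nc^\alpha_n(k)\,e^{-y\theta^\alpha_n}f^\alpha_n .
\end{equation}
This series and its termwise derivative in $y$ converge uniformly on $I$, locally uniformly in $y>0$.
\end{prop}

\begin{proof}
We drop the superscript $\alpha$. Choose a compact interval $J\subset I$ containing $\supp\nu$, with $\delta:=\rho(J)-\nu(I)>0$. For a bounded continuous $f$ let $a=\max_J|f|$. Since $f^2\ge a^2-2a\osc_Jf$ on $J$,
\begin{equation}\label{oscbound}
w(f^2)\le-\delta a^2+2\rho(J)\,a\,\osc_Jf\le\delta^{-1}\rho(J)^2(\osc_Jf)^2 .
\end{equation}
Thus $\cE_\alpha(T_\alpha f,f)\le C(\osc_Jf)^2$ on the core $\cC_\alpha$, and hence on $\cD_\alpha$. An orthonormal sequence in $\cH_\alpha$ is equicontinuous and converges weakly to zero, so its oscillations on $J$ tend to zero. Consequently the spectral subspace of $T_\alpha$ for $(\eps,\infty)$ is finite-dimensional for each $\eps>0$. This gives the basis and the assertion on the eigenvalues.

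Outside $J$ an eigenfunction satisfies $f''=f\,(\alpha m+\theta\rho)$. On an unbounded component of $I\setminus J$ the function $f^2$ is therefore convex and $o(|x|)$, and so it is bounded. Hence $f_n\in\cP_\alpha$ and $\cE_\alpha(f_i,f_j)=\theta_iw(f_if_j)$, which allows the stated normalization. Then $\|f_n\|_\alpha^2=\theta_n$.

For $f\in\cP_\alpha$ we have $w(f^2)\ge0$, so the first inequality in (\ref{oscbound}) gives
\begin{equation}\label{supbound}
\max_J|f|\le2\delta^{-1}\rho(J)\osc_Jf\le C\|f\|_\alpha .
\end{equation}
The expansion of any $f\in\cP_\alpha$ in the basis thus converges uniformly on $J$. Theorem \ref{half}.1 now completes the proof of 1).

For a finite sum $p=\sum a_nf_n$ we have $\sum a_n^2=w(p^2)\le\nu(p^2)$. So $\Gamma_N$ is bounded below by the identity matrix. The vector under the limit in (\ref{coef}) consists of the coefficients of the orthogonal projection $p_N$ of $k$ on $f_1,\dots,f_N$ in $L^2(\nu)$. Since $p_N\to k$, these vectors form a Cauchy sequence in $\ell^2$. This proves 2).

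Letting $N\to\infty$ in $U^\alpha_yp_N=e^{-y\Theta_\alpha}p_N$ gives (\ref{series}) in $\cH_\alpha$. The differentiated series also converges in $\cH_\alpha$, locally uniformly in $y$. For a finite sum $p$ we have $p=\lim_{y\downarrow0}Q^\alpha_yp$, and $X_{\tau_y}\in J$. Hence $\sup_I|p|\le\max_J|p|$, and by (\ref{supbound}) both series converge uniformly. For $\alpha=0$ the sum has $w$-integral zero, so (\ref{series}) holds as an identity of functions.
\end{proof}

\section{Busy periods}\label{busy}

For $\alpha>0$ and bounded Borel $k$ put
$$V_\alpha k=\int_0^\infty U^\alpha_zk\,dz .$$
On eigenfunctions this is the operator $\Theta_\alpha^{-1}$. The running maximum $\bar Y_t=\max_{0\le s\le t}Y_s$ satisfies $d\bar Y\le dA$. For $k\ge0$, Theorem \ref{half} and a change of variable give
$$V_\alpha k(x)=\ex_x\int_0^\infty e^{-\alpha t}k(X_t)\,d\bar Y_t\le\int_IG_\alpha(x,z)k(z)\,\nu(dz).$$
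Hence, by (\ref{green}),
\begin{equation}\label{Vbound}
m(|V_\alpha k|)\le\nu(|k|)/\alpha .
\end{equation}

\begin{thm}\label{busythm}
For $\alpha>0$ and $y\ge0$ the right derivative
\begin{equation}\label{defb}
b_y(\alpha):=-\frac1M\,\frac{d^+}{dy}\,m(V_\alpha u_y)
\end{equation}
exists and equals $\ex(e^{\alpha g_y};S_0>y)$. If $\supp\nu$ is bounded, then for $y>0$
\begin{equation}\label{bseries}
b_y(\alpha)=\frac1M\sum_n\frac{m(f^\alpha_n)}{\theta^\alpha_n}\,c^\alpha_n(q_y),\qquad q_y=\sum_jc^0_j(1)\,\theta^0_je^{-y\theta^0_j}f^0_j .
\end{equation}
The sum over $n$ converges absolutely, and $b_0(\alpha)=\lim_{y\downarrow0}b_y(\alpha)$.
\end{thm}

\begin{proof}
We reverse time. Let $\widetilde Y_t=-Y_{-t}$ for $t\ge0$, so that $S_0=\sup_t\widetilde Y_t$, and let $\widetilde\tau_z$ be its passage times. The supremum is attained. Until it is first attained we have $S_{-t}=S_0-\widetilde Y_t$. Hence, on $\{S_0>y\}$,
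\begin{equation}\label{gy}
-g_y=\inf\{t\ge0:\widetilde Y_t=S_0-y\}=\lim_{z\uparrow S_0-y}\widetilde\tau_z .
\end{equation}
By the strong Markov property of the reversed diffusion at $\widetilde\tau_z$,
$$\ex\big(e^{-\alpha\widetilde\tau_z};\ y<S_0-z\le y+\eps\big)=\frac1M\,m\big(Q^\alpha_z(u_y-u_{y+\eps})\big).$$
Integrating over $z>0$, we obtain
$$\frac{m(V_\alpha u_y)-m(V_\alpha u_{y+\eps})}{M\eps}=\ex\Big(\frac1\eps\int_{(S_0-y-\eps)^+}^{S_0-y}e^{-\alpha\widetilde\tau_z}dz;\ S_0>y\Big).$$
The random variable on the right is at most one, and by (\ref{gy}) it tends to $e^{\alpha g_y}$ as $\eps\downarrow0$. This proves the first assertion. By (\ref{gy}) we also have $g_y\to g_0$ as $y\downarrow0$, so $b_y(\alpha)\to b_0(\alpha)$.

Let $\supp\nu$ be bounded. By Proposition \ref{discrete} and (\ref{Vbound}), $Mb_y(\alpha)=m(V_\alpha q_y)$ for $y>0$. We have $V_\alpha f^\alpha_n=f^\alpha_n/\theta^\alpha_n$ and $\alpha\, m(f^\alpha_n)=\cE_\alpha(f^\alpha_n,1)$. Bessel's inequality gives $\sum_nm(f^\alpha_n)^2/\theta^\alpha_n<\infty$, so $(m(f^\alpha_n)/\theta^\alpha_n)_n\in\ell^2$. To get (\ref{bseries}), apply $k\mapsto m(V_\alpha k)$ to the projections of $q_y$ and pass to the limit, using (\ref{Vbound}) and (\ref{coef}).
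\end{proof}

The maximum involves both halves of the spectrum. Fix $K>0$ and $\gamma\ge0$. For $\alpha>0$ define
\begin{equation}\label{defR}
R_\alpha=\sum_{j\ge1}(\mathrm{Id}-\check U^\alpha_0)\,(U^\alpha_K\check U^\alpha_K)^j\kappa_\gamma,\qquad
\Lambda(\alpha)=\lim_{\eps\downarrow0}\frac{\nu\big((1-u_\eps)R_\alpha\big)}{M\eps}.
\end{equation}

\begin{prop}\label{maxprop}
The series in (\ref{defR}) converges boundedly and pointwise, the limit exists, and
$$\Lambda(\alpha)=\ex\sum e^{-\alpha(d-g)}\kappa_\gamma(Z_d).$$
Here the sum runs over the components $(g,d)$ of $\{t:S_t>0\}$ with $0<g<1$ on which $S$ exceeds $K$.
\end{prop}

\begin{proof}
We drop the superscript $\alpha$. Put
\begin{align*}
N_1k(x)&=\ex_x\big(e^{-\alpha\tau_K}k(X_{\tau_K});\,\tau_K<\check\tau_0\big),\\
N_2k(x)&=\ex_x\big(e^{-\alpha\check\tau_0}k(X_{\check\tau_0});\,\check\tau_0<\tau_K\big).
\end{align*}
The strong Markov property gives $Q_K=N_1+N_2Q_K$ and $\check Q_0=N_2+N_1\check Q_K$. With $W=Q_K\check Q_K$ it follows that
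$$(\mathrm{Id}-\check Q_0)W^j=N_1\check Q_KW^{j-1}-N_1\check Q_KW^j .$$
The time needed for $j$ crossings of an interval of length $K$ tends to infinity, so $W^j1\to0$. By Theorem \ref{half} and Remark \ref{neg}, the series in (\ref{defR}) therefore telescopes to
\begin{equation}\label{Rprob}
R_\alpha(x)=N_1\check Q_K\kappa_\gamma(x)=\ex_x\big(e^{-\alpha\check\tau_0}\kappa_\gamma(X_{\check\tau_0});\,\tau_K<\check\tau_0\big).
\end{equation}

Let $\Xi_t$ be the functional inside the last expectation, evaluated on the path $Z_{t+\cdot}$. For $z\ge0$ let $\Sigma_z$ be the sum of $e^{-\alpha(d-g)}\kappa_\gamma(Z_d)$ over the components $(g,d)$ of $\{S>z\}$ with $0<g<1$ on which $S$ exceeds $z+K$. Each such component receives input more than $K$, so $\Sigma_z\le1+A_1/K$.

A function has only countably many local minimum values. If $z>0$ is not one of those of $S$, then
$$\Sigma_z=\sum_{0<t<1:\ S_t=z}\Xi_t .$$
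Indeed, if $S_t=z$, then $\Xi_t\neq0$ exactly when $t$ starts one of the components counted in $\Sigma_z$, and that component ends when $Y$ first falls below $Y_t$. On $\{S>0\}$ we have $|dS|=dA+dB$, and $\Xi_t=0$ $dB$-a.e.\ by Lemma \ref{regular}. Banach's indicatrix formula for continuous functions of finite variation, $\int\Xi_t\,|dS_t|=\int dz\sum_{t:S_t=z}\Xi_t$, now gives
$$\int_0^\eps\Sigma_z\,dz=\int_0^1\Xi_t\,1_{\{0<S_t\le\eps\}}\,dA_t .$$
Take expectations and use (\ref{palm}), (\ref{Rprob}) and Corollary \ref{statlaw}. Since $u_0=1$ $\nu$-a.e.,
$$\int_0^\eps\ex(\Sigma_z)\,dz=\frac1M\,\nu\big((1-u_\eps)R_\alpha\big).$$

It remains to show that $\ex\Sigma_z\to\ex\Sigma_0$ as $z\downarrow0$. Only finitely many busy periods with maximum above $K$ meet $[0,1]$, and by stationarity a.s.\ none starts at $0$ or $1$. For small $z$, each of them contains exactly one component of $\{S>z\}$ on which $S$ exceeds $z+K$. The endpoints of that component converge to those of the busy period. As $\kappa_\gamma$ is continuous, $\Sigma_z\to\Sigma_0$ a.s., and dominated convergence applies.
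\end{proof}

\section{Idle periods}\label{idle}

\begin{thm}\label{idlethm}
For $\alpha>0$,
\begin{equation}\label{defi}
\ex(e^{-\alpha d_i};S_0=0)=\iota(\alpha):=\frac1M\,m\big(\kappa_\alpha(1-u_0)\big).
\end{equation}
\end{thm}

\begin{proof}
Suppose that $S_0=0$. Then $S$ vanishes on $[0,t]$ if and only if $Y$ is non-increasing there. As $dA$ and $dB$ are mutually singular, this happens if and only if $A_t=0$. So $d_i$ is the time $H$ for the diffusion $(Z_t)_{t\ge0}$. Given $Z_0$, this time is independent of $S_0$, and Corollary \ref{statlaw} gives (\ref{defi}).
\end{proof}

\begin{rema}\label{next}
The same argument at the stopping time $d_b$ shows that the conditional expectation of $e^{-\gamma\ell}$, given the path of $Z$ up to $d_b$, is $\kappa_\gamma(Z_{d_b})$.
\end{rema}

\section{The joint distributions}\label{joint}

We can now state the main result. The functions $b_y$, $\iota$ and $\Lambda$ in it are given by (\ref{defb}), (\ref{defi}) and (\ref{defR}). They are built from $m$, $\nu$, $\rho$ and the spectral resolution of (\ref{string}).

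\begin{thm}\label{main}
Let $X$ be any regular, conservative, positively recurrent diffusion, and let $\nu,\rho$ be any mutually singular measures satisfying (\ref{stable}). Let $\alpha,\beta>0$ with $\alpha\ne\beta$.\\
{\bf 1)} For every $y\ge0$, and in particular for the busy period $(y=0)$,
$$\ex\big(e^{\alpha g_y-\beta d_y};\,S_0>y\big)=\frac{\alpha\, b_y(\alpha)-\beta\, b_y(\beta)}{\alpha-\beta}.$$
{\bf 2)} For the idle period,
$$\ex\big(e^{\alpha g_i-\beta d_i};\,S_0=0\big)=\frac{\alpha\,\iota(\alpha)-\beta\,\iota(\beta)}{\alpha-\beta}.$$
{\bf 3)} For $K>0$ and $\gamma\ge0$,
$$\ex\big(e^{\alpha g_b-\beta d_b-\gamma\ell};\,S_0>0,\ S^*>K\big)=\frac{\Lambda(\beta)-\Lambda(\alpha)}{\alpha-\beta}.$$
The conditional transforms are obtained on dividing by $\pr(S_0>y)=m(u_y)/M$ or by $\pr(S_0=0)=1-m(u_0)/M$.
\end{thm}

\begin{proof}
The reduction of 1) and 2) to one marginal is an idea of \cite{ks}. We argue without the point process used there, because our periods need not be locally finite in number.

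Let $D$ be $(y,\infty)$ in case 1) and $\{0\}$ in case 2). Write $(g,d)$ for the corresponding endpoints, and put $p(t)=\pr(S_s\in D\text{ for all }0\le s\le t)$. By stationarity, for almost all $s,t>0$,
$$\pr(S_0\in D,\ -g>s,\ d>t)=p(s+t).$$
The same holds if either condition on $g$ or $d$ is omitted and its variable is set to zero. Let $\hat p$ be the Laplace transform of $p$. Then
$$\varphi(\alpha):=\ex(e^{\alpha g};S_0\in D)=\ex(e^{-\alpha d};S_0\in D)=p(0)-\alpha\hat p(\alpha).$$
Write $e^{\alpha g}=1-\alpha\int_0^{-g}e^{-\alpha s}ds$, and similarly for $e^{-\beta d}$. This gives
\begin{align*}
\ex(e^{\alpha g-\beta d};S_0\in D)&=p(0)-\alpha\hat p(\alpha)-\beta\hat p(\beta)+\alpha\beta\,\frac{\hat p(\beta)-\hat p(\alpha)}{\alpha-\beta}\\
&=\frac{\alpha\varphi(\alpha)-\beta\varphi(\beta)}{\alpha-\beta}.
\end{align*}
Theorems \ref{busythm} and \ref{idlethm} identify $\varphi$ in the two cases.

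For 3), Remark \ref{next} allows us to replace $e^{-\gamma\ell}$ by $\kappa_\gamma(Z_{d_b})$. As in \cite{kks}, we then apply Campbell's formula, here to the busy periods with maximum above $K$, which have finite intensity. With the sum as in Proposition \ref{maxprop}, the left-hand side of 3) equals
$$\ex\sum\kappa_\gamma(Z_d)\int_g^de^{-\alpha(t-g)-\beta(d-t)}dt=\frac{\Lambda(\beta)-\Lambda(\alpha)}{\alpha-\beta}.\qedhere$$
\end{proof}

\section{Examples}\label{examples}

\subsection{Finitely many local times and a constant output rate}

Let $\nu=\sum_{j=1}^na_j\delta_{x_j}$, with distinct points $x_j$, $a_j>0$ and $m(\{x_j\})=0$. Let $\rho=\mu m$, so that $B_t=\mu t$, and suppose that $\sum a_j<M\mu$. Write $\mathbf a=(a_1,\dots,a_n)$, let $\one$ be the column of ones, and let $\mathbf I$ be the identity matrix. For $q>0$ put
$$\mathbf G_q=\big(G_q(x_i,x_j)\,a_j\big)_{i,j},\qquad\bpsi(q)=\frac q\mu\,\mathbf I-\mathbf G_q^{-1}.$$
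The inverse exists because $(G_q(x_i,x_j))$ is the Gram matrix in $\cH_q$ of the linearly independent functions $G_q(\cdot,x_j)$.

\begin{cor}\label{atoms}
For each $\alpha\ge0$ there is a unique matrix $\bfeta(\alpha/\mu)$ such that $\bfeta(\alpha/\mu)\mathbf e=q\mathbf e$ whenever $q>\alpha$ and $\bpsi(q)\mathbf e=(\alpha/\mu)\mathbf e$. Put $\bal=\bfeta(0)$. Then $\pr(S_0>0)=\mathbf a\one/(M\mu)$ and, for $\alpha>0$,
\begin{align*}
b_y(\alpha)&=\frac1{M\mu}\ \mathbf a\,\bfeta(\alpha/\mu)^{-1}\,\bal\,e^{-y\bal/\mu}\,\one,\\
\iota(\alpha)&=\frac1{M\alpha}\ \mathbf a\,\bpsi(\alpha)\,(\alpha\mathbf I-\bal)^{-1}\,\bal\,\one .
\end{align*}
The last formula is read as a limit if $\alpha$ is an eigenvalue of $\bal$.
\end{cor}

\begin{proof}
We identify a function in $L^2(\nu)$ with the column of its values at the $x_j$, and write $\langle\cdot,\cdot\rangle$ for the inner product. With $q=\alpha+\mu\theta$, the eigenvalue equation for $\Theta_\alpha$ reads
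\begin{equation}\label{eigq}
\cE_q(f,h)=\theta\langle f,h\rangle .
\end{equation}
By (\ref{green}) this means $f=\theta\sum_jG_q(\cdot,x_j)a_jf(x_j)$. So the eigenfunctions correspond to the vectors $\mathbf e=\theta\mathbf G_q\mathbf e$, that is, to the solutions of $\bpsi(q)\mathbf e=(\alpha/\mu)\mathbf e$ with $q>\alpha$. By Proposition \ref{discrete} the $f^\alpha_j$ form a basis of $L^2(\nu)$. Hence $\bfeta$ is well defined, and $u_y=e^{-y\bal/\mu}\one$ on the atoms.

Taking $h=1$ in (\ref{eigq}) gives $m(f)/\theta=\mathbf a\mathbf e/q$. Thus $m(V_\alpha k)=\mathbf a\,\bfeta(\alpha/\mu)^{-1}k$, and the formula for $b_y$ follows. The value of $\pr(S_0>0)$ follows from $w(u_0)=0$.

Let $\mathbf v=\mathbf G_\alpha^{-1}\one=(\alpha/\mu)\one-\bpsi(\alpha)\one$. By the strong Markov property at $H$, $\kappa_\alpha=\sum_jG_\alpha(\cdot,x_j)a_jv_j$. Hence $\cE_\alpha(\kappa_\alpha,h)=\langle\mathbf v,h\rangle$. First take $h=1$. Then take $h=f$, an eigenfunction of $\Theta_0$ with $q=\mu\theta$ and column $\mathbf e$, and subtract (\ref{eigq}) with $h=\kappa_\alpha$. We find
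$$m(\kappa_\alpha)=\frac{\langle\one,\one\rangle}\mu-\frac{\langle\bpsi(\alpha)\one,\one\rangle}\alpha,\qquad
m(\kappa_\alpha f)=\frac{\langle\one,\mathbf e\rangle}\mu-\frac{\langle\bpsi(\alpha)\one,\mathbf e\rangle}{\alpha-q}.$$
Now $u_0$ is the combination of eigenfunctions with column $\one$. Therefore
$$M\iota(\alpha)=\big\langle\bpsi(\alpha)\one,\ (\alpha\mathbf I-\bal)^{-1}\one-\alpha^{-1}\one\big\rangle .$$
This is the stated formula, since $\bpsi(\alpha)$ is symmetric in $L^2(\nu)$.
\end{proof}

For $\nu=\delta_0$, Corollary \ref{atoms} and Theorem \ref{main} give (\ref{old}) and the idle period formula of \cite[Theorem 5.1]{ks}.

\subsection{Reflected Brownian motion on an interval}

Let $X$ be Brownian motion reflected on $[0,1]$, so that $m(dx)=2\,dx$ and $M=2$.

First let both endpoints feed the buffer: $\nu=a_0\delta_0+a_1\delta_1$ and $B_t=\mu t$, with $a_0+a_1<2\mu$. Put $\lambda=\sqrt{2(\alpha+\mu\theta)}$. The solutions of (\ref{string}) are the multiples of
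\begin{equation}\label{exf}
f(x)=\cosh\lambda x-\frac{a_0\theta}{\lambda}\sinh\lambda x
\end{equation}
that satisfy $f'(1)=a_1\theta f(1)$. This condition is
$$a_0a_1\theta^2-(a_0+a_1)\,\theta\lambda\coth\lambda+\lambda^2=0 .$$
By Corollary \ref{atoms} it has exactly two positive roots $\theta$. The matrix $\bfeta(\alpha/\mu)$ has the eigenvalues $\alpha+\mu\theta$, with eigenvectors $(1,f(1))^{\mathsf T}$.

Next let one endpoint feed the buffer and the other drain it: $\nu=a_0\delta_0$ and $\rho=a_1\delta_1$, with $a_0<a_1$. The eigenfunction is again (\ref{exf}), now with $\lambda=\sqrt{2\alpha}$ and $f'(1)=-a_1\theta f(1)$. The only positive eigenvalue is
$$\theta(\alpha)=\frac{\lambda}{2a_0a_1}\Big((a_1-a_0)\coth\lambda+\sqrt{(a_1-a_0)^2\coth^2\lambda+4a_0a_1}\Big),$$
and $\theta(0)=1/a_0-1/a_1$. Hence $u_y(x)=(1-a_0\theta(0)x)\,e^{-y\theta(0)}$. Since $\kappa_\alpha(x)=\cosh(\lambda(1-x))/\cosh\lambda$, Theorem \ref{main} holds with
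\begin{align*}
b_y(\alpha)&=\theta(0)\,e^{-y\theta(0)}\Big(\frac{\sinh\lambda}{\lambda\,\theta(\alpha)}-a_0\,\frac{\cosh\lambda-1}{\lambda^2}\Big),\\
\iota(\alpha)&=\Big(1-\frac{a_0}{a_1}\Big)\frac{\cosh\lambda-1}{\lambda^2\cosh\lambda}.
\end{align*}

\end{document}
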